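# Quantum computing on encrypted data with arbitrary rotation gates and a client that only swaps qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi, Mishra and Karthikeyan showed that a client with $X$, $Z$, Swap and measurement can delegate $R_z(\theta)$ on encrypted data in $O(\log^2(1/\epsilon))$ rounds per rotation. We show that Swap alone suffices, with less than one round per circuit layer. The client receives five qubits at a time from an untrusted server, reorders them and returns them. After this input-independent setup, any $n$-qubit circuit of depth $D$ is evaluated with error $\epsilon$ in $O(1+D/\log(nD/\epsilon))$ classical rounds, at cost polynomial in $nD/\epsilon$. Blindness is perfect against every malicious server. For classical inputs and outputs, the client never prepares, rotates or measures a qubit. Five qubits are optimal for such a client, unless a fully classical client can do the same. If exponentially small leakage is allowed, the threshold is three.

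## I. Introduction

In half-blind quantum computation, a server runs a public circuit on data that it must not learn. Two costs matter: the quantum abilities of the client and the number of communication rounds.

Childs solved the problem for a client that stores and swaps qubits and applies Pauli gates [1]. Joshi, Mishra and Karthikeyan extended this approach to arbitrary rotations, at $O(\log^2(1/\epsilon))$ rounds each [2]. Their later protocol, which also hides the circuit, uses the same recursion [3].

Fewer rounds can be obtained by combining other results. Broadbent's protocol uses one classical exchange per layer of $T$ gates, provided that the client prepares BB84 states [4]. A layer of rotations then takes $O(\log(1/\epsilon))$ rounds with Ross–Selinger synthesis [5], or $O(1)$ with catalytic rotations [6]. Recent theorems of Folkertsma and Speelman and of Grewal and Parham compress logarithmic depth to constant $T$-depth, given suitable ancillas (see [7] and [8, Sec. 1.4]). Together with [4], they give $O(1+D/\log n)$ rounds at polynomial cost. We take this combination as the benchmark.

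A separate line of work weakens the client. To our knowledge, every unconditionally blind single-server protocol needs a client that prepares states [4, 9], measures [10], or applies trusted single-qubit gates [1, 11–13]. See [14] for a recent comparison. A client that only forwards qubits was proposed in [15], but with three servers and a trusted source. There is complexity-theoretic evidence that a fully classical client is insufficient [16].

We remove all three abilities while retaining the benchmark round count. Write $\lambda=\lceil\log_2(2nD/\epsilon)\rceil$.

| Protocol | Client's operations during evaluation | Rounds |
|---|---|---|
| Joshi *et al.* [2] | $X$, $Z$, Swap, measurement | $O(D\lambda^2)$ |
| [4] with [5] | state preparation | $O(D\lambda)$ |
| [4] with [7, 8] | state preparation | $O(1+D/\log n)$ |
| This work | Swap on five untrusted qubits | $O(1+D/\lambda)$ |

The results are the following.

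- A client that only permutes five qubits can delegate any circuit with perfect blindness. For every $k\le D$, it needs three setup messages, $\lceil D/k\rceil$ classical rounds and communication $nD(2+\lambda/k)^{O(k)}$ (Theorem III.1).
- For perfect blindness, permuting four qubits is no more useful than being classical. For statistical blindness, three qubits suffice and two are no more useful than being classical (Theorem A.3).
- The five-qubit client can also verify every BQP language with unconditional soundness (Corollary C.1).

The round count improves on [2]. For $nD/\epsilon=\mathrm{poly}(n)$ it matches the order of the benchmark, by a proof independent of [7, 8]. The advance over the benchmark is the client.

Several ingredients are borrowed. The parity of a permutation of sufficiently many low-dimensional systems is known to be undetectable [17]. Teleportation along a hidden path comes from the garden-hose model [18], and its use for hidden $S$ corrections from [19, 20]. Bartusek and Khurana isolated preparation in a hidden basis as a primitive for delegation and verification [21]. The new step is to obtain that primitive, with perfect secrecy, from permutations alone.

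Sec. II fixes the model. Sec. III gives the protocol, Sec. IV an example and Sec. V the conclusion. The supporting theorems are proved in the appendices.

## II. Preliminary

We ignore global phases, so $R_z(\theta)=\mathrm{diag}(1,e^{i\theta})$, $S=R_z(\pi/2)$ and $T=R_z(\pi/4)$. Each data qubit is encrypted by $X^aZ^b$ with a uniform key $(a,b)$. This makes it maximally mixed and independent of every other system. Clifford gates update the keys as follows:

$$
\begin{aligned}
H&:(a,b)\mapsto(b,a),\qquad S:(a,b)\mapsto(a,a\oplus b),\\
CZ&:(a_1,b_1,a_2,b_2)\mapsto(a_1,b_1\oplus a_2,a_2,b_2\oplus a_1).
\end{aligned}\tag{1}
$$

A $T$ gate needs a correction that depends on the key:

$$S^a\,T\,X^aZ^b=X^aZ^{a\oplus b}\,T.\tag{2}$$

A *token* with basis $u$ and pad $d$ is a qubit $Z^dS^u|+\rangle$, where $u,d\in\{0,1\}$. The server *consumes* it by applying a CNOT from a data qubit to the token and measuring the token. If the outcome is $m$, the data component $|z\rangle$ gains the phase $i^{u(m\oplus z)}(-1)^{d(m\oplus z)}$. The data therefore undergo [4]

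$$Z^{d\oplus um}S^u.\tag{3}$$

An *$M$-shuffler* is a classical probabilistic machine with one quantum ability. It can receive at most $M$ qubits, permute them in private and return all of them. It keeps no qubit between shuffles.

A *round* is a client message followed by a reply. Error is measured in trace distance, including any reference system. A protocol is *perfectly blind* if the final state of every server, honest or not, is independent of the data. The client does not reveal its output.

For a classical input $x$, the client sends $x\oplus a$ and the server prepares $|x\oplus a\rangle$. For a classical output, the server measures and the client removes the $X$ key. Unknown quantum data need Pauli gates only for the first encryption and the last decryption. Swaps cannot replace that encryption: a server that supplies only $|0\rangle$ states distinguishes the data $|0^n\rangle$ from $|1^n\rangle$ once a data qubit reaches it.

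## III. Proposed Protocol

The server can prepare $|0\rangle$, apply $\{H,CZ,R_z\}$ and measure. We first obtain tokens from shuffles, then use them to decrypt rotations, and finally assemble the protocol.

### A. Tokens from shuffles

Label five slots $0,\dots,4$, and let $U_\pi$ move the qubit in slot $j$ to slot $\pi(j)$. Let $c(\pi)$ be the length of the cycle containing $0$, and put

$$\beta(\pi)=c(\pi)-1\bmod 2.$$

We use four sets of permutations:

$$
\begin{aligned}
G_0&=\{\pi\text{ even}:\beta(\pi)=0\}, & G_1&=\{\pi:\beta(\pi)=1\},\\
B_0&=\{\pi\text{ odd}:\beta(\pi)=0\}, & B_1&=\{\pi\text{ even}:\beta(\pi)=1\}.
\end{aligned}\tag{4}
$$

> **Algorithm 1: Generation of one token from $t$ shuffles**
>
> 1. The client draws a uniform bit $y$ and privately selects a mode.
>    - *Regular*, with probability $2^t/(2^t+1)$: draw uniform bits $\beta_1,\dots,\beta_t$ of parity $y$, then uniform $\pi_i\in G_{\beta_i}$.
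>    - *Balancing*, otherwise: draw uniform bits $\beta_1,\dots,\beta_t$ of parity $y\oplus1$, then uniform $\pi_i\in B_{\beta_i}$.
> 2. For each $i$, the server sends five qubits. Slot $0$ holds $|+\rangle$. Each slot $j\ge1$ holds half of an EPR pair, whose other half $R_j$ stays with the server.
> 3. The client applies $U_{\pi_i}$ and returns the five qubits.
> 4. For $j=1,\dots,4$, the server applies $S$ to returned slot $j$ and Bell-measures it with $R_j$. It keeps returned slot $0$.
> 5. The server consumes the last $t-1$ kept qubits on the first one and reports all outcomes.

In regular mode, the server ends with a token of basis $y$, whose pad $d'$ the client can compute (Theorem A.1). The rare balancing mode gives the wrong basis. Its purpose is to cancel the leakage of regular mode exactly, so that the averaged shuffles are independent of $y$ (Theorem A.2).

The client later *programs* the token with a chosen bit $u$ by announcing $w=u\oplus y$. The server applies $S^w$. The token now has basis $u$ and pad $d=d'\oplus wy$.

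### B. Decryption of arbitrary $R_z(\theta)$ gates

We decrypt $k$ consecutive layers in one round, in two steps.

First, all angles are moved into ancillas prepared by the server. An attempt at $R_z(\theta)$ uses $r$ such ancillas and fails with probability $2^{-r}$. A failure is repaired by attempting $R_z(2^r\theta)$ [22, 23]. Each qubit proceeds to its next gate once its own attempt succeeds, so only the total number of failures along a causal path matters. It then suffices to take $r=3+\lceil\lambda/k\rceil$. The block becomes a Clifford+$T$ circuit of depth $h=O(k\log r)$ (Theorem B.2).

Second, this circuit is evaluated without intermediate messages. The key bit $a$ in Eq. (2) depends on the client's secrets and on the server's earlier outcomes. We represent it as a branching program, which the server traverses using three tokens per edge. These programs grow by a factor of at most eight per layer (Theorem B.1).

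### C. Universal half-blind quantum computation

**Theorem III.1.** *Let $C$ be a public $n$-qubit circuit of depth $D$ over $\{H,CZ,R_z\}$. Let $0<\epsilon<1$, $\lambda=\lceil\log_2(2nD/\epsilon)\rceil$ and $1\le k\le D$. A 5-shuffler holding the input key can have $C$ applied to the encrypted data and learn the output key, with error at most $\epsilon$ and perfect blindness. The protocol has three input-independent setup messages and $\lceil D/k\rceil$ classical rounds. Its communication is*

$$nD\,(2+\lambda/k)^{O(k)},\tag{5}$$

*and both parties run in time polynomial in this quantity.*

> **Algorithm 2: Half-blind computation by a 5-shuffler**
>
> 1. Cut $C$ into blocks of $k$ layers, padding the last with identities. Compile each block by Theorem B.2. Let $Q$ be the sum of the token bounds in Theorem B.1, and set $t=\lceil\log_2(2Q/\epsilon)\rceil$.
> 2. Run Algorithm 1 independently $Q$ times.
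> 3. For each block, the server adds its ancillas, which have key zero. The client programs the block's tokens in one message. The server evaluates the block and reports its outcomes. The client then computes the new key.

The setup messages are the outgoing qubits, the returned qubits and the outcomes. The qubits can stream through the client five at a time, since no shuffle waits for a reply.

**Proof of Universality.** Every one- or two-qubit gate is a product of a constant number of $H$, $CZ$ and $R_z$ gates. The theorem therefore covers arbitrary two-qubit gates, with a constant-factor change in $D$.

**Proof of Correctness.** Some token is in balancing mode with probability at most $Q2^{-t}\le\epsilon/2$. Otherwise, Theorems A.1 and B.1 show that every compiled block is evaluated exactly. By Theorem B.2, compilation contributes total error at most $Dn2^{-\lambda}\le\epsilon/2$.

**Proof of Blindness of Data.** Number the tokens in programming order. The *coins* of token $q$ are its bit $y_q$, its mode and its permutations. By Theorem B.1, the programmed bit $u_q$ depends only on the input key, the coins of earlier tokens and the classical transcript. This remains true when the server lies about its outcomes.

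Let $\mathsf H_q$ be the experiment in which $w_{q+1},\dots,w_Q$ are replaced by fresh uniform bits. The real protocol is $\mathsf H_Q$.

In $\mathsf H_q$, fix the input key and the coins of all tokens other than $q$. The coins of token $q$ then affect the server only through its $t$ shuffles and through $y_q$ in $w_q=u_q\oplus y_q$. For fixed $y_q=y$, the final state is multilinear in the $t$ shuffle channels, even if the server acts between them. It is therefore a linear function $\Lambda_y$ of their tensor product. Averaging gives

$$\tfrac12\Lambda_0(\mathcal N_0)+\tfrac12\Lambda_1(\mathcal N_1),\tag{6}$$

where $\mathcal N_y$ is the average of that tensor product given $y$.

Theorem A.2 gives $\mathcal N_0=\mathcal N_1$. Hence (6) is unchanged if the shuffles are drawn independently of $y_q$. In that case $w_q$ is a fresh uniform bit, so $\mathsf H_q$ and $\mathsf H_{q-1}$ give the same state, jointly with any reference system.

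In $\mathsf H_0$, the input key occurs only in the ciphertext. Averaging over it removes all dependence on the data.

**Proof of the Cost Bound.** Theorems B.1 and B.2 give

$$Q\le\lceil D/k\rceil\cdot O(nk^3r)\cdot 8^{O(k\log r)}.$$

Each token costs $O(t)$ qubits and bits, with $t=O(\lambda+k\log r)$. Since $r\le(2+\lambda/k)^2$ and $(2+\lambda/k)^k\ge\max(2^k,\lambda)$, all these factors are absorbed in (5). The classical work consists of sampling permutations and evaluating branching programs whose sizes obey the same bound. ∎

For $k=1$, the protocol takes one round per layer with overhead $\mathrm{poly}(\lambda)$. For $k=\min(D,\lambda)$, the inequality $(2+\lambda/k)^k\le2^ke^{\lambda/2}$ gives cost $\mathrm{poly}(nD/\epsilon)$ with $\lceil D/\lambda\rceil$ rounds. Taking $k=D$, a circuit of logarithmic depth needs one round after setup, again at polynomial cost.

## IV. Example

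Suppose the client applies $\pi=(0\,2\,4)(1\,3)$. The state $|+\rangle$ returns in slot 2 and receives an $S$ gate. It is teleported through $R_2$ to slot 4, receives another $S$ gate, and is teleported to slot 0. With trivial Bell outcomes, the result is $|-\rangle$, of basis $\beta(\pi)=0$. This permutation lies in $B_0$, while $(0\,2\,4)\in G_0$ produces the same state.

Next consider the gates $T,H,T$ on a qubit with key $(a,b)$. One token of basis $a$ corrects the first $T$. By Eqs. (1)–(3), the $X$ key before the second $T$ is

$$(a\oplus b\oplus d)\oplus am,$$

where $m$ is the server's outcome. In [4], the client must wait to learn $m$. Here the key is a program with two parallel edges. The client programs three tokens with $a\oplus b\oplus d$ and three with $a$, all in advance. The server uses the second triple only if $m=1$.

## V. Conclusion

Reordering five untrusted qubits is enough for perfectly blind universal computation, with arbitrary rotations and logarithmically many layers per round. Under the limitation on classical clients discussed in [16], neither the threshold of five nor the statistical threshold of three can be lowered.

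The security proof assumes that each slot carries a qubit and that the shuffler has no side channel. We have not treated noise or optimized constants, and the protocol has nonzero error even for dyadic angles. We leave open whether all polynomial-depth circuits admit a constant number of rounds at polynomial cost.

## Appendix A: Shuffles

**Theorem A.1.** *With an honest server, Algorithm 1 produces a token of basis $\beta(\pi_1)\oplus\dots\oplus\beta(\pi_t)$. The client can compute its pad in time $O(t)$.*

*Proof.* Write $|+_j\rangle=S^j|+\rangle$ for $j\in\mathbb Z_4$. The gates $S$, $Z$ and $X$ send the index $j$ to $j+1$, $j+2$ and $-j$, respectively. In particular, Pauli gates preserve its parity.

After a shuffle, $|+\rangle$ is in slot $\pi(0)$ and $R_j$ is paired with slot $\pi(j)$. The operations in step 4 act on disjoint pairs, so we may order them along the cycle through $0$. The operation at slot $j$ applies $S$ and teleports the state to slot $\pi(j)$, with a Pauli error given by the outcome. The state reaches slot $0$ after $c(\pi)-1$ such steps, so its index has parity $\beta(\pi)$. The qubits of the other cycles are in a product with these and have no effect.

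Consuming $|+_{j'}\rangle$ on $|+_j\rangle$ with outcome $m$ gives index $j+(-1)^mj'$, as in [24]. Parities therefore add in step 5. The client tracks the final index $j\in\{0,1,2,3\}$ from the permutations and outcomes, and sets $d'=\lfloor j/2\rfloor$. ∎

**Theorem A.2.** *Let $\mathcal U_\pi(\rho)=U_\pi\rho U_\pi^\dagger$. In Algorithm 1, the channel $\mathcal N_y=\mathbb E[\mathcal U_{\pi_1}\otimes\dots\otimes\mathcal U_{\pi_t}\mid y]$ is independent of $y$.*

*Proof.* We begin with the parity identity (cf. [17])

$$\sum_{\pi\in S_5}\operatorname{sgn}(\pi)\,\mathcal U_\pi=0.\tag{7}$$

A five-qubit matrix unit is a tensor product of five one-qubit matrix units, of which only four kinds exist. Two factors coincide, so some transposition $\tau$ fixes the product. The terms $\pi$ and $\pi\tau$ cancel on it, which proves (7).

Each value of $c(\pi)$ occurs for 24 permutations. For $c\le3$, half are even, because at least two points lie outside the cycle. For $c=4$ all are odd, and for $c=5$ all are even. The counts are therefore:

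| | $\beta=0$ | $\beta=1$ |
|---|---|---|
| even | 48 | 12 |
| odd | 24 | 36 |

Let $\mathcal G_\beta$ and $\mathcal B_\beta$ be the averages of $\mathcal U_\pi$ over $G_\beta$ and $B_\beta$. The sum over odd permutations with $\beta=1$ is $48\mathcal G_1-12\mathcal B_1$. Thus (7) reads

$$48\mathcal G_0+12\mathcal B_1=24\mathcal B_0+48\mathcal G_1-12\mathcal B_1,$$

that is,

$$\mathcal G_0-\mathcal G_1=\tfrac12(\mathcal B_0-\mathcal B_1).\tag{8}$$

Put $\bar{\mathcal G}=(\mathcal G_0+\mathcal G_1)/2$ and $\Delta_G=(\mathcal G_0-\mathcal G_1)/2$, and define $\bar{\mathcal B}$ and $\Delta_B$ likewise. Averaging over strings of a fixed parity gives the usual XOR expansion [25]:

$$
\mathcal N_y=\frac{2^t\left[\bar{\mathcal G}^{\otimes t}+(-1)^y\Delta_G^{\otimes t}\right]+\left[\bar{\mathcal B}^{\otimes t}-(-1)^y\Delta_B^{\otimes t}\right]}{2^t+1}.
$$

By (8), $2^t\Delta_G^{\otimes t}=\Delta_B^{\otimes t}$. The terms depending on $y$ cancel. ∎

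**Theorem A.3.** *Consider classical inputs and outputs.*

1. *Every perfectly blind protocol for a 4-shuffler yields one for a classical client, with the same outputs and number of messages.*
2. *The same holds for a 2-shuffler at every level of leakage.*
3. *Theorem III.1 holds for a 3-shuffler with statistical blindness. With $t$ shuffles per token, the server's states for any two inputs are within trace distance $Q(15/16)^t$.*

*Proof.* For parts 1 and 2, let the classical client announce each permutation and let the honest server apply it.

(1) For $M\le4$, take a tensor product of $M$ distinct one-qubit matrix units. Its images under the $\mathcal U_\pi$ are distinct matrix units. These channels, and hence their Choi states, are linearly independent.

A shuffler never measures. Given its input $x$ and the server's classical messages $\sigma$, its sequence $\tau$ of messages and permutations has a distribution $p_x(\tau|\sigma)$ that does not depend on the qubits supplied. Consider a server that sends a fixed $\sigma$ and supplies halves of fresh EPR pairs. It obtains $\sum_\tau p_x(\tau|\sigma)\rho_\tau$, where $\rho_\tau$ is a product of classical records and Choi states. The $\rho_\tau$ are linearly independent, so perfect blindness forces $p_x(\tau|\sigma)$ to be independent of $x$.

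In the converted protocol, any adaptive server ends in a state $\sum_{\sigma,\tau}p_x(\tau|\sigma)\omega_{\sigma,\tau}$, with operators $\omega_{\sigma,\tau}$ determined by its own strategy. This state is independent of $x$.

(2) A server learns a permutation of two qubits with certainty by supplying $|01\rangle$. Every attack on the converted protocol can therefore be run against the original one.

(3) Run Algorithm 1 on slots $0,1,2$, always in regular mode, with

$$G_0=\{\mathrm{id},(12),(012),(021)\},\qquad G_1=\{(01),(02)\}.$$

Theorem A.1 is unchanged. Three qubits have no antisymmetric state, so

$$J:=U_{(01)}+U_{(02)}=I+U_{(012)}+U_{(021)}-U_{(12)}.$$

Moreover, $J^2=2I+U_{(012)}+U_{(021)}\ge I$, because the eigenvalues of a 3-cycle are cube roots of unity.

For any pure state $\Omega$, including a reference system, set $|v\rangle=J|\Omega\rangle$. Then $\|v\|\ge1$. Applying Cauchy–Schwarz to the two expressions for $J$ gives

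$$|v\rangle\langle v|\le16\,\mathcal G_0(\Omega),\qquad |v\rangle\langle v|\le4\,\mathcal G_1(\Omega).$$

Both outputs dominate one positive operator of trace at least $1/16$. Hence $\|\Delta_G\|_\diamond\le15/16$.

Now $\mathcal N_y=\bar{\mathcal G}^{\otimes t}+(-1)^y\Delta_G^{\otimes t}$. Each $\Lambda_y(\Delta_G^{\otimes t})$ arises from $t$ copies of $\Delta_G$ interleaved with channels, so its trace norm is at most $(15/16)^t$. By (6), each step of the blindness proof changes the state by trace distance at most $\frac12(15/16)^t$. There are $Q$ steps for each of the two inputs. ∎

## Appendix B: Decryption of several layers in one round

The next theorem adapts Speelman's correction lemma [19] from garden-hose protocols to single-qubit tokens.

**Theorem B.1.** *A depth-$h$ circuit over $\{H,S,T,CZ\}$ on $N$ encrypted wires can be evaluated exactly in one round, using at most $8^hN$ tokens and a reply of $O(8^hN)$ bits. The client's message only programs tokens. Each programmed bit depends only on the initial key and on the bases and pads of earlier tokens.*

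*Proof.* A *client bit* is known to the client before it sends its message. A *server bit* is a function of the outcomes obtained so far.

A *program* is a directed acyclic multigraph with a source $s$ having no incoming edge and a distinct sink $f$ having no outgoing edge. Each edge $e$ has a label $u_ev_e$, the product of a client bit and a server bit. Let $[p\to q]$ be the sum modulo 2, over all paths from $p$ to $q$, of the products of their labels. We set $[p\to p]=1$. The program's value is $[s\to f]$.

A program has *size at most $E$* if it has at most $E$ edges and $E+1$ vertices. Gluing two programs at their sources and at their sinks adds both their values and their size bounds.

We show that after $j$ layers, every key bit has a program of size at most $8^j$, whose graph depends only on the circuit. Initially one edge suffices. By (1), a Clifford gate at most doubles the bound. It remains to treat $T$.

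*One edge.* For a label $uv$, the client programs three tokens with basis $u$. Call their pads $d_1,d_2,d_3$. If $v=0$, the server discards them.

If $v=1$, the server applies $H$ to a target qubit. It consumes the tokens on the control, on the target, and on their parity, which it computes and uncomputes by CNOTs. It then applies $H$ to the target again. For bits $x,x'$,

$$i^{u(x+x'+(x\oplus x'))}=(-1)^{u(x+x'+xx')}.$$

By (3), the result for either value of $v$ is $\mathrm{CNOT}^{uv}$, followed by $Z^\zeta$ on the control and $X^\xi$ on the target, where

$$
\begin{aligned}
\zeta&=(d_1\oplus d_3)v\ \oplus\ u\,v(1\oplus m_1\oplus m_3),\\
\xi&=(d_2\oplus d_3)v\ \oplus\ u\,v(1\oplus m_2\oplus m_3).
\end{aligned}\tag{9}
$$

Here $m_1,m_2,m_3$ are the outcomes, taken as zero when $v=0$. Each error bit is a sum of two valid labels.

*One correction.* Suppose the $X$ key $a$ has a program $P$ of size at most $E$. The server assigns the data qubit to $s$ and a fresh $|0\rangle$ to every other vertex. It applies the edge operation from tail to head, processing all edges into a vertex before any edge out of it.

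On the data component $|z\rangle$, induction along the graph shows that vertex $p$ ends with the value

$$[s\to p]\,z\oplus\gamma_p,\qquad \gamma_p=\bigoplus_e\xi_e\,[\operatorname{head}(e)\to p].$$

The server applies $S$ at $f$. It then measures every $p\ne s$ in the $X$ basis, with outcome $\mu_p$. Since $i^{(az)\oplus\gamma}=i^{\gamma}i^{az}(-1)^{a\gamma z}$, the data undergo $Z^gS^a$, where

$$g=a\gamma_f\oplus\bigoplus_e\zeta_e[s\to\operatorname{tail}(e)]\oplus\bigoplus_{p\ne s}\mu_p[s\to p].\tag{10}$$

By (2), applying $T$ and then this correction implements $T$ with the new key $(a,\,b\oplus a\oplus g)$.

*The new program.* Take two copies $P,P'$, with source $s$ in the first and sink $f'$ in the second. Add the following edges:

- for each $e$, two edges $f\to\operatorname{head}(e)'$ whose labels sum to $\xi_e$;
- for each $e$, two edges $\operatorname{tail}(e)\to f'$ whose labels sum to $\zeta_e$;
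- for each $p\ne s$, an edge $p\to f'$ labelled $\mu_p$, except that $p=f$ receives $\mu_f\oplus1$.

Every path from $s$ to $f'$ uses exactly one added edge. By (10), the program has value $a\oplus g$, and its size is at most $7E$. Gluing it to a program of size at most $E$ for $b$ gives size at most $8E$. This completes the induction.

The number of tokens is at most $3N\sum_{j<h}8^j\le8^hN$. The only new client bits in (9) are sums of pads of tokens already programmed. The client can therefore program all tokens in order, before seeing any outcome of this round. After the reply, it evaluates the final programs in topological order. ∎

**Theorem B.2.** *Let $U$ be a depth-$k$ circuit on $n$ qubits over $\{H,CZ,R_z\}$, and let $r=3+\lceil\lambda/k\rceil$. There is a Clifford+$T$ circuit of depth $O(k\log r)$ on $O(nk^3r)$ wires that implements $U$ with error at most $n2^{-\lambda}$. Its ancillas start in states $|0\rangle$ or $R_z(\phi)|+\rangle$ and are discarded at the end.*

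*Proof. One attempt.* Following [22], prepare the product state

$$2^{-r/2}\sum_{x=0}^{2^r-1}e^{i\phi x}|x\rangle.$$

Subtract the data bit from $x$ modulo $2^r$, and test whether the result equals $2^r-1$. If it does not, the data undergo $R_z(\phi)$. If it does, they undergo $R_z(-(2^r-1)\phi)$, and we call the attempt a failure. In both cases the register factors out. Failure has probability $2^{-r}$ for every data state.

An $r$-bit modular subtraction has a circuit of NOT, CNOT and Toffoli gates of depth $O(\log r)$ with $O(r)$ clean ancillas [26]. The test is an AND tree with the same bounds.

For a gate $R_z(\theta)$, attempt $j=0,\dots,k-1$ uses $\phi=2^{rj}\theta$. After $j$ failures, the accumulated angle is $\theta-2^{rj}\theta$. The first success therefore completes $R_z(\theta)$ exactly.

*Scheduling.* For each wire $i$ and layer $l$, create cells $(i,l,j)$ with $0\le j\le k$. Add output cells $(i,k+1,0)$. A cell holds one qubit and a status: empty, ready, failed or done. Data qubit $i$ starts ready in $(i,1,0)$. Each step has two parts.

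1. **Act.** A gate $I$, $H$ or $CZ$ is applied when all its inputs are ready in its cells with $j=0$. They then become done. A ready qubit in a rotation cell with $j<k$ makes attempt $j$ and becomes done or failed.
2. **Move.** A failed qubit moves from $j$ to $j+1$ and becomes ready. A done qubit with $j>0$ moves to $j-1$ and stays done. A done qubit with $j=0$ moves to $(i,l+1,0)$ and becomes ready.

The cells of each wire form a tree of degree at most three. Its edges can be 3-coloured, so all moves take three layers of controlled swaps. Each control bit and each new status depends on a constant number of neighbouring cells. An attempt is enabled by taking the AND of "ready" with the subtracted bit, and also with the test result.

Statuses are written on fresh qubits and afterwards used only as controls. We may therefore analyse them as if they were measured. Toffoli, controlled-Swap and controlled-$H$ have exact Clifford+$T$ circuits of constant size. Thus $3k$ steps have the stated depth and width.

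*Running time.* Draw all failure events in advance, independently of one another and of the data. Let $F_g\le k$ count the initial failures of gate $g$, with $F_g=0$ for non-rotations. If $F_g<k$, the gate takes $1+2F_g$ steps once its inputs are ready.

A *chain* consists of one gate from each layer, counting identities, with consecutive gates sharing a wire. There are at most $n2^k$ chains, and every gate lies on one. If each chain has $\sum_gF_g<k$, all qubits reach the output within $3k$ steps. The order of gates on each wire is respected, so $U$ is then applied exactly.

If a chain has $\sum_gF_g\ge k$, there are nonnegative integers $x_g\le F_g$ with sum $k$. There are at most $\binom{2k-1}{k-1}\le4^k$ such tuples. Each satisfies these inequalities with probability at most $2^{-rk}$. The total failure probability is at most

$$n\,2^k\,4^k\,2^{-rk}\le n2^{-\lambda}.\qquad∎$$

## Appendix C: Verification

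**Corollary C.1.** *Every language in BQP has an interactive proof with a polynomial-time 5-shuffler as verifier, a polynomial-time honest quantum prover, and soundness against unbounded provers.*

*Proof.* Grilo [27] gives, for every BQP language, a one-round game between an efficient classical verifier and two entangled provers. The honest provers are efficient, and the gap between completeness and soundness is at least inverse polynomial. We apply the compiler of [28], as was done with computational blindness in [21].

The client samples the questions $(x,x')$. It delegates the first prover's circuit on the private input $x$ by Theorem III.1 with $k=1$, and decrypts the answer $\alpha$. The server supplies the provers' entangled state on wires with key zero. The client then sends $x'$ openly and receives the second answer. Completeness falls by at most $\epsilon$, which we choose below half the gap.

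For a malicious server, let $\sigma_{\alpha|x}$ be its subnormalized state before it receives $x'$. Perfect blindness gives $\sum_\alpha\sigma_{\alpha|x}=\sigma$ for every $x$. In an eigenbasis of $\sigma$, the operators

$$\left(\sigma^{-1/2}\sigma_{\alpha|x}\sigma^{-1/2}\right)^{\mathsf T}$$

form a measurement on its support. Applied to the other half of the canonical purification, this measurement prepares exactly the states $\sigma_{\alpha|x}$. Two entangled provers can therefore reproduce the server's acceptance probability, and the game's soundness bound applies. Sequential repetition amplifies the gap. ∎

## References

[1] A. M. Childs, *Secure assisted quantum computation*, arXiv:quant-ph/0111046.

[2] M. Joshi, M. K. Mishra and S. Karthikeyan, *Quantum computing on encrypted data with arbitrary rotation gates*, arXiv:2508.18811.

[3] M. Joshi, M. K. Mishra and S. Karthikeyan, *Universal blind quantum computation with recursive rotation gates*, arXiv:2512.15101.

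[4] A. Broadbent, *Delegating private quantum computations*, arXiv:1506.01328.

[5] N. J. Ross and P. Selinger, *Optimal ancilla-free Clifford+T approximation of z-rotations*, arXiv:1403.2975.

[6] I. H. Kim, *Catalytic z-rotations in constant T-depth*, arXiv:2506.15147.

[7] M. Folkertsma and F. Speelman, *Shallow quantum circuits are deeper than you think*, arXiv:2612.02413. Their extension to logarithmic depth is cited here as described in [8, Sec. 1.4].

[8] S. Grewal and N. Parham, *The magic hierarchy collapses*, arXiv:2612.47533.

[9] A. Broadbent, J. Fitzsimons and E. Kashefi, *Universal blind quantum computation*, FOCS (2009).

[10] T. Morimae and K. Fujii, Phys. Rev. A **87**, 050301 (2013).

[11] Q. Li, C. Liu, Y. Peng, F. Yu and C. Zhang, *Blind quantum computation for a user who only performs single-qubit gates*, arXiv:2006.07932.

[12] Y. Ma, E. Kashefi, M. Arapinis, K. Chakraborty and M. Kaplan, npj Quantum Inf. **8**, 128 (2022).

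[13] E. Kashefi, D. Leichtle, L. Music and H. Ollivier, *Verification of quantum computations without trusted preparations or measurements*, arXiv:2403.10464.

[14] J. van Dam, J. Grimbergen and S. D. C. Wehner, arXiv:2607.05650.

[15] Q. Li, W. H. Chan, C. Wu and Z. Wen, Phys. Rev. A **89**, 040302 (2014).

[16] S. Aaronson, A. Cojocaru, A. Gheorghiu and E. Kashefi, *Complexity-theoretic limitations on blind delegated quantum computation*, arXiv:1704.08482.

[17] A. Diebra *et al.*, *Quantum advantage in identifying the parity of permutations with certainty* (2025).

[18] H. Buhrman, S. Fehr, C. Schaffner and F. Speelman, *The garden-hose model*, ITCS (2013).

[19] F. Speelman, *Instantaneous non-local computation of low T-depth quantum circuits*, arXiv:1511.02839.

[20] Y. Dulek, C. Schaffner and F. Speelman, *Quantum homomorphic encryption for polynomial-sized circuits*, arXiv:1603.09717.

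[21] J. Bartusek and D. Khurana, *On the power of oblivious state preparation*, CRYPTO (2025).

[22] G. Vidal, L. Masanes and J. I. Cirac, Phys. Rev. Lett. **88**, 047905 (2002).

[23] N. C. Jones *et al.*, New J. Phys. **14**, 115023 (2012).

[24] V. Dunjko, E. Kashefi and A. Leverrier, Phys. Rev. Lett. **108**, 200502 (2012).

[25] B. Rosgen and J. Watrous, *On the hardness of distinguishing mixed-state quantum computations*, CCC (2005).

[26] T. G. Draper, S. A. Kutin, E. M. Rains and K. M. Svore, Quantum Inf. Comput. **6**, 351 (2006).

[27] A. B. Grilo, *A simple protocol for verifiable delegation of quantum computation in one round*, ICALP (2019).

[28] Y. Kalai, A. Lombardi, V. Vaikuntanathan and L. Yang, *Quantum advantage from any non-local game*, STOC (2023).
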